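\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Free boundary phase transition by reflection]
{Parabolic free boundary phase transition: interior estimates by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level surfaces of a solution to the parabolic \textit{free boundary Allen--Cahn equation} nearly move by mean curvature. An-Lacroix and Tashiro showed that bounds on their curvature and velocity imply a parabolic $C^{2,\alpha}$ estimate independent of the thickness $\eps$ of the interface, together with $|v+H|\lesssim\eps$. We give a short proof, which also reaches $\alpha=1$. Replacing each level surface by a parallel surface turns the free boundary condition into the homogeneous Neumann condition. Even reflection then removes the boundary, and the interior $L^p$ estimate for the heat operator does the rest. As in the original proof, H\"older seminorms are taken sheet by sheet. An example shows that this is necessary even for connected interfaces.
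\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of the Allen--Cahn equation
\[
    \eps^2\Delta u=u^3-u
\]
describe two phases $u\approx\pm1$ separated by a layer of width comparable to $\eps$. For energy minimizers, this layer approaches a minimal surface as $\eps\to0$ \cite{Mod87}, and one would like its level surfaces to satisfy estimates that survive in the limit. Estimates in $C^{1,\alpha}$ were obtained by Caffarelli and C\'ordoba \cite{CC06}. Estimates in $C^{2,\alpha}$ for stable solutions are due to Wang and Wei \cite{WW19} and to Chodosh and Mantoulidis \cite{CM20}; see \cite{DDPS26} for a recent boundary version. In the parabolic case the limit is a mean curvature flow \cite{Ilm93}, and second-order estimates were studied by Nguyen and Wang \cite{NW20}.

\subsection{Parabolic free boundary Allen--Cahn equation}

If the double-well potential is replaced by a multiple of $\chi_{(-1,1)}$, the parabolic equation becomes
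\begin{equation}\label{eq:FBAC}
    \left\{
    \begin{alignedat}{2}
        \partial_tu&=\Delta u\quad&&\text{in}\quad\{|u|<1\},\\
        |\nabla u(\cdot,t)|&=1/\eps\quad&&\text{on}\quad\partial\{|u(\cdot,t)|<1\}.
    \end{alignedat}
    \right.
\end{equation}
For stationary solutions, An \cite{An25} upgraded a curvature bound to a uniform $C^{2,\alpha}$ estimate. An-Lacroix and Tashiro \cite{AT25} proved the parabolic counterpart, which is the subject of this note.

Their proof has five stages. They derive an evolution equation for $\log|\nabla u|$, and bound this function by a barrier. They then apply a boundary $C^{1,\alpha}$ estimate on the moving domain at scale $\eps$, followed by Schauder estimates on the two free boundaries. Last, they derive a harmonic map type system for the unit normal, extend the normal across the free boundaries, and estimate the extension through a Morrey norm. We replace these stages by one change of variables and one interior estimate.

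\subsection{Main results}

Write $Q_r(x,t):=B_r(x)\times(t-r^2,t]$, $Q_r:=Q_r(0,0)$ and $\I_r:=\{|u|<1\}\cap Q_r$. The unit normal, diffuse second fundamental form, mean curvature and normal velocity of the level surfaces are
\[
    \nu:=\frac{\nabla u}{|\nabla u|},\qquad
    \bB:=\nabla\nu,\qquad H:=\tr\bB,\qquad
    v:=-\frac{\partial_tu}{|\nabla u|}.
\]
We use only the following properties of a classical solution: $u$ is continuous, it is caloric (hence smooth) in $\{|u|<1\}$, and $|\nabla u(\cdot,t)|$ tends to $1/\eps$ at every free boundary point.

The interface may pass through a small cylinder in several sheets, which do not interact. Let $r:=\delta/\eta$, where $\eta$ is the curvature bound and $\delta=\delta(n)$ is the constant in the theorem below. We call a pair $X,Y\in\I_{1/2}$ \emph{split} if $Y\in Q_r(X)$ and the two points lie in different components of $\I_1\cap Q_r(X)$. For $X=(x,t)$ and $Y=(\bar x,\bar t)$, put $d(X,Y):=|x-\bar x|+|t-\bar t|^{1/2}$ and
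\begin{equation}\label{eq:seminorm}
    [F]_{C^\alpha(\I_{1/2})}:=\sup\left\{\frac{|F(X)-F(Y)|}{d(X,Y)^\alpha}:
    X\neq Y\text{ in }\I_{1/2},\ \bar t\le t,\ (X,Y)\text{ not split}\right\}.
\end{equation}
As usual, $\|F\|_{C^\alpha}:=\|F\|_{L^\infty}+[F]_{C^\alpha}$.

\begin{theorem}[Interior parabolic estimate]\label{thm:main}
For every $n\geq2$ there are constants $\delta=\delta(n)>0$ and $C(n)$ such that the following holds. Let $\eta\geq1$ and $\eps\in(0,1)$, and let $u$ be a classical solution of \eqref{eq:FBAC} in $B_1\times(-1,0]$ with
\begin{itemize}
    \item[(i)] \textit{Non-degeneracy:} $\eps|\nabla u|\geq\frac12$ in $\I_1$;
    \item[(ii)] \textit{$C^{1,1}$ bound:} $|\bB|\leq\eta$ and $|v|\leq\eta$ in $\I_1$;
    \item[(iii)] \textit{Smallness:} $\eps\eta\leq\delta_0:=\delta^2$.
\end{itemize}
Then, for every $\alpha\in(0,1]$,
\begin{equation}\label{eq:main1}
    \|v+H\|_{L^\infty(\I_{1/2})}+\eps^\alpha[v+H]_{C^\alpha(\I_{1/2})}\leq C(n)\eps\eta^2
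\end{equation}
and
\begin{equation}\label{eq:main2}
    \|\bB\|_{C^\alpha(\I_{1/2})}+\|v\|_{C^\alpha(\I_{1/2})}\leq C(n)\eta^{1+\alpha}.
\end{equation}
\end{theorem}

These are the estimates of \cite[Theorem 1.1]{AT25}. There $\alpha<1$ and the constant depends on $\alpha$. Here the Lipschitz case $\alpha=1$ is included, and it implies all the others.

\begin{remark}[Connectedness]\label{rmk:connected}
The statement in \cite{AT25} does not mention split pairs. It assumes instead that $\I_1$ is connected, with the declared purpose of treating one interface at a time \cite[Remark 1.2]{AT25}. The pairs handled in its proof \cite[Lemma 5.2, Steps 2 and 3]{AT25} are those in \eqref{eq:seminorm}, up to the value of $\delta$. However, a connected interface can come back arbitrarily close to itself. Proposition \ref{prop:example} shows that \eqref{eq:main2} is \emph{false} if split pairs are admitted, even when $\I_1$ is connected. So the theorem has to be read sheet by sheet, and connectedness is then not needed. When there are no split pairs, \eqref{eq:seminorm} is the ordinary parabolic seminorm. In \eqref{eq:main1}, the $L^\infty$ bound also covers split pairs with $d(X,Y)\geq\eps$; we claim nothing about closer split pairs.
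\end{remark}

The idea of the proof is as follows. Move the level surface $\{\eps u=s\}$ by the distance $-s$ along its normal, that is, apply the map
\[
    x\longmapsto x-\eps u\,\nu,
\]
and write the resulting surface as the graph of a function $k(\cdot,s,t)$. As $s$ varies, this surface has normal speed $1/(\eps|\nabla u|)-1$. The free boundary condition therefore says exactly that $\partial_sk=0$ for $s=\pm\eps$. Parallel surfaces have the same normals, so no derivative is lost: $k$ solves a second-order equation, which is a small perturbation of the heat equation. Repeated even reflection extends $k$ to a cylinder whose size does not depend on $\eps$. Interior estimates then bound the third derivatives of $k$, so that $\bB$ and $v$ are Lipschitz. Finally, $v+H$ vanishes somewhere on each gradient line by Rolle's theorem, and hence it is $O(\eps)$.

The ingredients have a long history. Hodograph and Legendre transformations for free boundaries go back to Kinderlehrer and Nirenberg \cite{KN77}, and passing to parallel surfaces is a classical contact transformation. For convex level sets, a similar role is played by the support function, whose derivative with respect to the level is $\pm1/|\nabla u|$; see \cite{LS07}. Repeated reflection is the method of images. For the stationary Bernoulli problem in the plane, Jerison and Kamburov \cite{JK16} use Schwarz reflection across both sides of a strip. It is remarked in \cite{An25} that the thinness of the interface prevents the classical hodograph argument from giving uniform estimates. The normal shift above removes this obstacle. Identity \eqref{eq:loggrad} and the gradient bound in Lemma \ref{lem:gradient} are taken from \cite{An25,AT25}, and we include their proofs.

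Section \ref{sec:prelim} contains a normalization and the linear estimate. Section \ref{sec:transform} introduces $k$, and Section \ref{sec:estimates} proves Theorem \ref{thm:main}. Appendix \ref{sec:example} gives the example of Remark \ref{rmk:connected}; it is not used in the proof.

\begin{center}
\begin{tabular}{p{2.5cm}p{11cm}}
\multicolumn{2}{c}{\textbf{Notation}}\\[0.5em]
$x=(x',x_n)$ & original space variables, with gradient $\nabla=(\nabla',\partial_n)$\\
$y=(y',s)$ & transformed space variables, with gradient $D=(D',\partial_s)$\\
$w,\ \ell$ & rescaled solution and thickness parameter, see \eqref{eq:rescale}\\
$S_\rho$ & the slab $\{|y'|<\rho,\ |s|<\ell,\ -\rho^2<t\leq0\}$\\
$W^{2,1}_p$ & functions $z$ with $z,\ Dz,\ D^2z,\ z_t\in L^p$\\
$C$ & a constant depending only on $n$, and not on the choice of $\delta$
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

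\subsection{Rescaling and gradient lines}

Let $u$ be as in Theorem \ref{thm:main}. The constant $\delta<1/40$ will be decreased finitely many times, depending only on $n$. Fix $X_0=(x_0,t_0)\in\I_{1/2}$, rotate so that $\nu(X_0)=e_n$, and set
\begin{equation}\label{eq:rescale}
    r:=\frac\delta\eta,\qquad \ell:=\frac\eps r\leq\delta,\qquad
    w(x,t):=\ell\,u(x_0+rx,t_0+r^2t).
\end{equation}
Until we scale back at the end of Section \ref{sec:estimates}, the symbols $\nu,\bB,H,v$ refer to $w$. In $\Omega:=\{|w|<\ell\}\cap Q_{20}$ we have
\[
    w_t=\Delta w,\qquad|\nabla w|\geq\tfrac12,\qquad|\bB|\leq\delta,\qquad|v|\leq\delta,
\]
and $|\nabla w|=1$ on the free boundary. Differentiating $\nabla w=|\nabla w|\nu$ gives
\begin{equation}\label{eq:hessian}
    \frac{\nabla^2w}{|\nabla w|}=\bB+\nu\otimes\nabla\log|\nabla w|.
\end{equation}
By taking the trace, we see that the heat equation is equivalent to
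\begin{equation}\label{eq:loggrad}
    v+H=-\partial_\nu\log|\nabla w|.
\end{equation}

\begin{lemma}[Gradient lines]\label{lem:gradient}
For $(x,t)\in\Omega\cap Q_{19}$, the maximal integral curve of $\nu(\cdot,t)$ through $x$ has length at most $4\ell$ and contains a zero of $v+H$. Moreover,
\begin{equation}\label{eq:basic}
    \big||\nabla w|-1\big|+|\nabla^2w|+|w_t|\leq C\delta\quad\text{in }\Omega\cap Q_{19}.
\end{equation}
\end{lemma}

\begin{proof}
Along the curve, $w$ increases at rate at least $\frac12$, so the length is at most $4\ell<1$. By maximality, both ends are free boundary points, where $\log|\nabla w|$ vanishes. By \eqref{eq:loggrad}, Rolle's theorem gives a zero of $v+H$, and integration gives $\big|\log|\nabla w|\big|\leq C\delta$. Applying \eqref{eq:hessian} to the vector $\nu$, we find $\nabla\log|\nabla w|=\bB\nu-(v+H)\nu$. Thus the right-hand side of \eqref{eq:hessian} is bounded by $C\delta$, and \eqref{eq:basic} follows.
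\end{proof}

\subsection{The interior \texorpdfstring{$L^p$}{Lp} estimate}

We quote two textbook facts. The first is the Calder\'on--Zygmund inequality for the heat operator \cite[Chapter IV, \S3]{LSU68}: if $1<p<\infty$ and $g\in W^{2,1}_p(\R^n\times(-\infty,0))$ has bounded support, then
\begin{equation}\label{eq:CZ}
    \|g_t\|_p+\|D^2g\|_p\leq C_0(n,p)\|g_t-\Delta g\|_p.
\end{equation}
The second is the Sobolev inequality \cite[Chapter II, Lemma 3.3]{LSU68}: if $p>n+2$, then
\begin{equation}\label{eq:sobolev}
    \|z\|_{L^\infty(Q_2)}+\|Dz\|_{L^\infty(Q_2)}\leq C(n,p)\|z\|_{W^{2,1}_p(Q_2)}.
\end{equation}
We use \eqref{eq:CZ} in the following standard local form.

\begin{lemma}[Interior estimate]\label{lem:Lp}
For $2\leq p<\infty$ there is $\theta=\theta(n,p)>0$ with the following property. If $z\in W^{2,1}_p(Q_{\rho+1})$ satisfies $|z_t-\Delta z|\leq\theta|D^2z|+|Dz|+f$ almost everywhere, then
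\[
    \|z\|_{W^{2,1}_p(Q_\rho)}\leq C(n,p,\rho)\big(\|z\|_{L^p(Q_{\rho+1})}+\|f\|_{L^p(Q_{\rho+1})}\big).
\]
\end{lemma}

\begin{proof}
Here constants depend on $n,p,\rho$. Take a cutoff $0\leq\zeta\leq1$ equal to $1$ on $Q_\rho$ and to $0$ near the parabolic boundary of $Q_{\rho+1}$. For $\theta=1/(2C_0)$, inequality \eqref{eq:CZ} with $g=\zeta^2z$ gives
\[
    \|\zeta^2z_t\|_p+\|\zeta^2D^2z\|_p\leq C\big(\|\zeta Dz\|_p+\|z\|_p+\|f\|_p\big).
\]
Integration by parts in $\int\zeta^p|Dz|^{p-2}Dz\cdot Dz$ and H\"older's inequality give
\[
    \|\zeta Dz\|_p^2\leq C\|z\|_p\big(\|\zeta^2D^2z\|_p+\|\zeta Dz\|_p\big).
\]
The claim follows from Young's inequality.
\end{proof}

\section{Parallel surfaces and the Neumann problem}\label{sec:transform}

The new space variables are
\[
    \by(x,t):=(x'-w\nu',\,w),\qquad(x,t)\in\Omega,
\]
and the new unknown is $x_n-w\nu_n$. We write $y^0:=\by(0,0)=(0,w(0,0))$.

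\begin{lemma}[Change of variables]\label{lem:chart}
There is a smooth map $\bx:S_6\to B_{10}$ such that
\[
    (\bx(y,t),t)\in\Omega,\qquad\by(\bx(y,t),t)=y,\qquad
    \bx(y^0,0)=0,\qquad|D\bx-I|\leq\tfrac13.
\]
Evaluate $\nu$ and the derivatives of $w$ at $(\bx(y,t),t)$, and define $k:S_6\to\R$ by
\begin{equation}\label{eq:defk}
    \bx=(y',k)+s\nu.
\end{equation}
Then
\begin{equation}\label{eq:contact}
    Dk=\Phi(\nabla w),\qquad k_t=-\frac{w_t}{\partial_nw},\qquad
    \text{where}\quad\Phi(q):=\frac{(-q',\,1-|q|)}{q_n}.
\end{equation}
Moreover, $k_s\to0$ as $s\to\pm\ell$, and
\begin{equation}\label{eq:small}
    |\nabla w-e_n|+|k|+|Dk|+|D^2k|+|k_t|\leq C\delta\quad\text{in }S_6.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The inverse map.}
By \eqref{eq:basic}, $|\nabla\by-I|\leq C(|\nu-e_n|+\delta)$ in $\Omega\cap Q_{19}$. Hence there is $c=c(n)\in(0,\frac14)$ such that, for small $\delta$, we have $|\nabla\by-I|\leq\frac14$ at all points of this set where $|\nu-e_n|\leq2c$.

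Let $\xi(t)$ solve $\dot\xi=v\nu$ with $\xi(0)=0$. Since $w(\xi(t),t)$ is constant and $|\dot\xi|\leq\delta$, this curve exists on $[-36,0]$. Let $[t_1,0]\subset[-36,0]$ be the largest interval on which $|\nu(\xi(t),t)-e_n|\leq c$. For $t\in[t_1,0]$, $|y'|<6$ and $|s|<\ell$, lift the segment from $\by(\xi(t),t)$ to $y=(y',s)$ by solving
\[
    \frac{dx}{d\lambda}=\nabla\by(x,t)^{-1}\big(y-\by(\xi(t),t)\big),\qquad x(0)=\xi(t).
\]
As long as $|\nu-e_n|\leq2c$ and $\lambda\leq1$, the speed is at most $\frac43(6+C\delta)\leq9$. So $|x|<10$ and $|\nu-e_n|\leq c+9\delta<2c$, while $w$ stays between $w(0,0)$ and $s$. The solution therefore exists up to $\lambda=1$. The map $\bx(y,t):=x(1)$ is smooth and has the four stated properties for $t\in[t_1,0]$.

\medskip
\noindent\textit{Step 2. The derivatives of $k$.}
Differentiate \eqref{eq:defk} in $(y,t)$ and take the scalar product with $\nabla w=|\nabla w|\nu$. We have $\nu\cdot d\nu=0$, and $w(\bx,t)=s$ gives $\nabla w\cdot d\bx=ds-w_t\,dt$. Thus
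\[
    ds-w_t\,dt=\nabla'w\cdot dy'+\partial_nw\,dk+|\nabla w|\,ds,
\]
which is \eqref{eq:contact}. Note that $\partial_nw\geq\frac14$. From $D^2k=D\Phi(\nabla w)\,\nabla^2w\,D\bx$ and \eqref{eq:basic} we get $|D^2k|+|k_t|\leq C\delta$. As $s\to\pm\ell$ with $(y',t)$ fixed, $\bx$ converges to a free boundary point, so $k_s=(1-|\nabla w|)/\partial_nw\to0$.

\medskip
\noindent\textit{Step 3. The whole time interval.}
At $(y^0,0)$ we have $|k|+|Dk|\leq C\delta$. By Step 2, $|k|\leq C\delta$ at time $0$, and then at all times in $[t_1,0]$. Interpolating between $k$ and $D^2k$ on each disc $\{|y'|<6\}\times\{s\}$ gives $|D'k|\leq C\delta$. Since $D'k=-\nu'/\nu_n$ and $\nu_n>0$, we obtain $|\nu-e_n|\leq C\delta<c$ on the image of $\bx(\cdot,t)$, which contains $\xi(t)$. Hence $t_1=-36$. The rest of \eqref{eq:small} follows from \eqref{eq:basic} and \eqref{eq:contact}.
\end{proof}

We do not need the explicit equation for $k$, only its linear part.

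\begin{proposition}[Neumann problem]\label{prop:equation}
In $S_6$, the quantities $\bB$ and $v$ are smooth functions of $(D^2k,Dk,s)$, and
\begin{equation}\label{eq:neumann}
    k_t-\Delta k=G(D^2k,Dk,s),\qquad k_s=0\quad\text{on }\{s=\pm\ell\},
\end{equation}
where $G$ is smooth and vanishes at the origin together with its first derivatives. These functions are defined near the origin and depend only on $n$.
\end{proposition}

\begin{proof}
Since $\Phi(e_n)=0$ and $D\Phi(e_n)=-I$, the map $\Phi$ has a smooth local inverse $\Psi$ with $\Psi(0)=e_n$ and $D\Psi(0)=-I$. Put $N:=\Psi/|\Psi|$. By Lemma \ref{lem:chart},
\begin{equation}\label{eq:inverse}
    \nabla w=\Psi(Dk),\qquad\bx=(y',k)+sN(Dk).
\end{equation}
The second identity gives $D\bx=J(D^2k,Dk,s)$ with $J$ smooth and $J(0)=I$. Differentiating the first, we obtain
\[
    \nabla^2w=D\Psi(Dk)\,D^2k\,J(D^2k,Dk,s)^{-1}.
\]
The right-hand side is a smooth function of $(D^2k,Dk,s)$ that vanishes at the origin and has linear part $-D^2k$. So $k_t=-\tr(\nabla^2w)/\Psi_n(Dk)$ has linear part $\Delta k$, which proves \eqref{eq:neumann}. Finally, $\bB$ and $v=-\Delta w/|\nabla w|$ are smooth functions of $(\nabla w,\nabla^2w)$.
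\end{proof}

\section{Third-order estimates}\label{sec:estimates}

\begin{lemma}[Reflection estimate]\label{lem:third}
We have $|D^3k|+|D^2k_t|+|Dk_t|\leq C$ in $S_{3/2}$.
\end{lemma}

\begin{proof}
\textit{Step 1. Reflection.}
Extend $k$ to all $s\in\R$ by even reflection across the planes $s=\pm\ell,\pm3\ell,\dots$. Since $k_s=0$ on these planes, $Dk$ does not jump. Hence $k\in W^{2,1}_\infty(Q_6)$, with norm at most $C\delta$. Put $U:=(D^2k,Dk)$. Off the planes, $k$ is smooth and
\begin{equation}\label{eq:reflected}
    k_t-\Delta k=\widetilde G(U,s).
\end{equation}
Here $\widetilde G(\cdot,s)$ is $G(\cdot,\hat s)$, where $\hat s\in(-\ell,\ell)$ is the mirror image of $s$, possibly with the signs of some entries of $U$ changed. On the ball $\{|U|\leq C\delta\}$ containing the values of $U$, we therefore have
\[
    |\widetilde G_U|\leq C\delta,\qquad|\widetilde G_{UU}|\leq C.
\]
No regularity of $\widetilde G$ in $s$ will be used.

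\medskip
\noindent\textit{Step 2. Tangential derivatives.}
Let $p:=n+3$, and take $\delta$ so small that Lemma \ref{lem:Lp} applies below with the exponents $p$ and $2p$. Let $T,T'\in\{\partial_{y_1},\dots,\partial_{y_{n-1}},\partial_t\}$, and let $T_h,T'_h$ be the corresponding backward difference quotients with step $h\in(0,1)$. By \eqref{eq:reflected}, the function $z=T_hk\in W^{2,1}_\infty(Q_5)$ satisfies
\[
    |z|\leq C,\qquad|z_t-\Delta z|\leq C\delta\big(|D^2z|+|Dz|\big).
\]
Applying Lemma \ref{lem:Lp} and letting $h\to0$, we get
\begin{equation}\label{eq:first}
    \|Tk\|_{W^{2,1}_{2p}(Q_4)}\leq C.
\end{equation}
Off the planes, $(\partial_t-\Delta)Tk=\widetilde G_U(U,s)\,TU$. So $z=T'_hTk\in W^{2,1}_p(Q_3)$ satisfies
\[
    |z_t-\Delta z|\leq C\delta\big(|D^2z|+|Dz|\big)+C|T'_hU||TU|.
\]
By \eqref{eq:first} for $T$ and for $T'$, both $z$ and $|T'_hU||TU|$ are bounded in $L^p(Q_3)$. A second application of Lemma \ref{lem:Lp} gives $\|T'Tk\|_{W^{2,1}_p(Q_2)}\leq C$. By \eqref{eq:sobolev},
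\begin{equation}\label{eq:tangential}
    |DTk|+|T'Tk|+|DT'Tk|\leq C\quad\text{in }S_{3/2}\subset Q_2.
\end{equation}

\medskip
\noindent\textit{Step 3. Normal derivatives.}
Only $Tk_{ss}$ and $k_{sss}$ remain. Apply $T$ to the equation in \eqref{eq:neumann}. The derivative $Tk_{ss}$ appears with coefficient $1+O(\delta)$, and all other terms are bounded by \eqref{eq:tangential}. Thus $|Tk_{ss}|\leq C$. Now apply $\partial_s$ instead. Then $k_{sss}$ appears with the same coefficient, and all other terms have already been bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the component of $\Omega\cap Q_1$ containing the origin. For $(x,t)\in E$ we have $(\by(x,t),t)\in S_{3/2}$. The subset of $E$ on which $\bx(\by(x,t),t)=x$ contains the origin and is closed in $E$. It is also open, because $(x,t)\mapsto(\by,t)$ is injective near each of its points. So it is all of $E$.

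By \eqref{eq:inverse} and Lemma \ref{lem:third}, $|\bx_t|\leq C$ in $S_{3/2}$. Since $|D\bx-I|\leq\frac13$, for $(x,t)\in E$ and $y=\by(x,t)$ we get
\[
    \tfrac23|y-y^0|\leq|\bx(y,t)-\bx(y^0,t)|\leq|x|+C|t|.
\]
By Proposition \ref{prop:equation} and Lemma \ref{lem:third}, $\bB$ and $v$ are $C$-Lipschitz functions of $(y,t)$ on the convex set $S_{3/2}$. Therefore
\begin{equation}\label{eq:localLip}
    |\bB(x,t)-\bB(0,0)|+|v(x,t)-v(0,0)|\leq C\big(|x|+|t|\big)\quad\text{in }E.
\end{equation}
By Lemma \ref{lem:gradient}, $v+H$ vanishes at a point $(x,0)\in E$ with $|x|\leq4\ell$. Hence
\begin{equation}\label{eq:localSup}
    |(v+H)(0,0)|\leq C\ell.
\end{equation}

We now fix $\delta=\delta(n)$ and return to $u$, which multiplies $\bB,H,v$ by $1/r=\eta/\delta$. Since $X_0\in\I_{1/2}$ was arbitrary, \eqref{eq:localSup} becomes
\begin{equation}\label{eq:sup}
    \|v+H\|_{L^\infty(\I_{1/2})}\leq C(n)\eps\eta^2.
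\end{equation}
Since $|t|\leq|t|^{1/2}$ in $Q_1$, \eqref{eq:localLip} gives
\begin{equation}\label{eq:Lip}
    |\bB(Y)-\bB(X_0)|+|v(Y)-v(X_0)|\leq C(n)\eta^2d(X_0,Y)
\end{equation}
for all $Y$ in the component of $\I_1\cap Q_r(X_0)$ containing $X_0$. If $d(X_0,Y)\geq r$, then \eqref{eq:Lip} holds by (ii). So it holds for every pair in \eqref{eq:seminorm}. Consequently, for $F=\bB$, $v$ or $v+H$,
\[
    [F]_{C^\alpha(\I_{1/2})}\leq\big(2\|F\|_{L^\infty(\I_{1/2})}\big)^{1-\alpha}\big(C(n)\eta^2\big)^\alpha.
\]
Together with \eqref{eq:sup} this gives \eqref{eq:main1}. Together with (ii) and $\eta\geq1$ it gives \eqref{eq:main2}.
\end{proof}

\appendix
\section{A connected interface with nearby sheets}\label{sec:example}

We show that connectedness gives no uniform modulus of continuity for the curvature across different sheets.

\begin{proposition}[Split pairs must be excluded]\label{prop:example}
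Let $n\geq2$. There are $\eta\geq1$ and classical solutions $u_j$ of \eqref{eq:FBAC} in $Q_1$ with $\eps_j\to0$, which satisfy \textup{(i)} and \textup{(ii)} and have connected $\I_1$, and there are points $X_j,Y_j\in\I_{1/2}$ such that
\[
    d(X_j,Y_j)\to0,\qquad|H(X_j)-H(Y_j)|\geq1.
\]
\end{proposition}

\begin{proof}
It suffices to work in $\R^2=\mathbb C$, since adding dummy variables preserves all these properties. We thicken one of Halldorsson's rotating and shrinking solutions of curve shortening flow \cite{Hal12}.

\medskip
\noindent\textit{Step 1. An embedded double spiral.}
Let $\gamma:\R\to\mathbb C$ be the unit speed curve with $\gamma(0)=0$, $\gamma'(0)=1$ and
\[
    \gamma''=i\kappa\gamma',\qquad\kappa:=12a+b,\qquad
    a:=\langle\gamma,\gamma'\rangle,\qquad b:=-\langle\gamma,i\gamma'\rangle.
\]
It is odd by uniqueness. With $g:=1-|\gamma|^2=1-a^2-b^2$, we have
\[
    a'=1-\kappa b=g+a^2-12ab,\qquad b'=\kappa a,\qquad g'=-2a.
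\]
We claim that $0<a<g$ on $(0,\infty)$. This is true near $0$. While it holds, $b\geq0$, $a'\leq1$ and $b'\geq12a^2$, so $b\geq4a^3$. Consider a first point where it fails. If $a=0<g$ there, then $a'=g>0$, which is impossible. If $a=g>0$, then $b\geq\frac12$: use $b^2=1-a-a^2$ for $a\leq\frac12$, and $b\geq4a^3$ otherwise. Hence $(g-a)'=a(12b-3-a)>0$, which is again impossible. If $a=g=0$, then $(a,b)=(0,1)$ is an equilibrium, which cannot be reached in finite time. This proves the claim.

It follows that $b$ and $g$ are monotone and bounded, so $(a,b)$ converges to an equilibrium, necessarily $(0,1)$. Thus $|\gamma(\sigma)|$ increases strictly to $1$ as $|\sigma|\to\infty$, and $\kappa\to\pm1$ as $\sigma\to\pm\infty$. Being odd, $\gamma$ is injective. Its polar angle has derivative $b/|\gamma|^2$, so it is strictly monotone and unbounded on each arm. Set
\[
    \Gamma(\sigma,t):=\rho^{1-12i}\gamma(\sigma),\qquad
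    \rho:=(\tfrac14-2t)^{1/2},\qquad-2\leq t\leq0,
\]
with unit normal $\bn:=i\Gamma_\sigma/\rho$. Then $\Gamma_t\cdot\bn=\kappa/\rho$, so $\Gamma$ moves by curvature. All derivatives of $\Gamma$ are bounded.

\medskip
\noindent\textit{Step 2. Thickening.}
We reverse the construction of Section \ref{sec:transform}. Given a small function $k(\sigma,s,t)$ on $\R\times[-\eps,\eps]\times[-2,0]$, let $Z:=\Gamma+k\bn$. Let $\nu\approx\bn$ be the unit normal of the curve $Z(\cdot,s,t)$, and define its curvature $K$ by $\nu_\sigma=KZ_\sigma$. Put
\[
    \bx:=Z+s\nu,\qquad m:=\bx_s\cdot\nu=1+k_s\,\bn\cdot\nu,\qquad
    \mu:=\frac{\bx_s\cdot\bx_\sigma}{|\bx_\sigma|^2}.
\]
The function $w$ defined locally by $w(\bx,t)=s$ has $\nabla w=\nu/m$, $v=Z_t\cdot\nu$ and $H=K/(1+sK)$. Also $\partial_\nu=m^{-1}(\partial_s-\mu\partial_\sigma)$. So $|\nabla w|=1$ wherever $k_s=0$, and by \eqref{eq:loggrad} the heat equation for $w$ reads
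\[
    Z_t\cdot\nu+\frac K{1+sK}=\frac{m_s-\mu m_\sigma}{m^2}.
\]
By Step 1, this holds for $k\equiv0$ at $s=0$. Solving for $k_t$ and expanding, we obtain
\begin{equation}\label{eq:thick}
    \mathcal Lk:=k_t-\rho^{-2}k_{\sigma\sigma}-k_{ss}+a_1k_\sigma+a_0k
    =a_2s+\mathcal R(D^2k,Dk,k,s;\sigma,t).
\end{equation}
Here the $a_i$ depend only on $(\sigma,t)$, and $\mathcal R$ vanishes to second order at $(D^2k,Dk,k,s)=0$. These functions are bounded together with all their derivatives, uniformly in $(\sigma,t)$.

Even reflection in $s$ preserves the ordinary parabolic $C^{1/2}$ norm of a function $f$ on the slab. By \cite[Chapter IV, Theorem 5.1]{LSU68}, the Cauchy problem $\mathcal Lk=f$ in $\R^2\times[-2,0]$ with zero initial data has a unique solution in the parabolic space $C^{2,1/2}$, and $\|k\|_{C^{2,1/2}}\leq C\|f\|_{C^{1/2}}$ with $C$ independent of $\eps$. By uniqueness, $k$ is even about $s=\pm\eps$, so $k_s=0$ there. On the slab, $\|a_2s\|_{C^{1/2}}\leq C\sqrt\eps$. For small $\eps$, the contraction principle therefore gives a solution of \eqref{eq:thick} with
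\[
    k_s=0\quad\text{on }\{s=\pm\eps\},\qquad\|k\|_{C^{2,1/2}}\leq C\sqrt\eps.
\]
It is smooth for $t>-2$ by the usual Schauder bootstrap. As $\eps\to0$, we have $|\nabla w|\to1$ and $H+\kappa/\rho\to0$ uniformly, while $|\bB|$ and $|v|$ stay below a fixed $\eta\geq1$.

\medskip
\noindent\textit{Step 3. Placing the spiral in the ball.}
Choose $\sigma_j^\pm\to\pm\infty$ with $\Gamma(\sigma_j^\pm,0)\to-\frac12$. The arc $\Gamma([\sigma_j^-,\sigma_j^+],0)$ is a compact subset of $B_{1/2}$. So its translate by some real $c_j\in(\frac12,\frac12+\frac1j)$ lies in $B_1$. Both arms wind towards a circle of radius $\rho\geq\frac12>1-c_j$. Hence there are continuous functions $\tau^-(t)<\sigma_j^-$ and $\tau^+(t)>\sigma_j^+$ on $[-1,0]$ such that $c_j+\Gamma(\tau^\pm(t),t)$ is real and greater than $1$.

At each time, $\bx$ is $C^1$-close to $\Gamma+s\bn$. So for $\eps=\eps_j<1/j$ small enough, the map $(\sigma,s,t)\mapsto(c_j+\bx,t)$ embeds the compact set
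\[
    \{\tau^-(t)\leq\sigma\leq\tau^+(t),\ |s|\leq\eps,\ -1\leq t\leq0\}.
\]
It sends the two ends $\sigma=\tau^\pm(t)$ outside $\overline{Q_1}$, and it sends the arc $[\sigma_j^-,\sigma_j^+]\times\{0\}\times\{0\}$ into $Q_1$. Intersect the image of $\{|s|<\eps\}$ with $Q_1$, and let $E$ be the component containing this arc. We translate $w$ accordingly.

Near each point of $\partial E\cap Q_1$, the set $E$ is one side of a smooth surface on which $w$ is constant. So the bounded $1$-form $\chi_E\,dw$ is closed in the convex set $Q_1$, and it equals $d\widetilde w$ for a Lipschitz function $\widetilde w$. Since $E$ is connected, we may take $\widetilde w=w$ on $E$. Off $\overline E$, the function $\widetilde w$ is locally constant, hence equal to $\pm\eps$ by continuity. Thus $u_j:=\widetilde w/\eps$ solves \eqref{eq:FBAC}, satisfies (i) and (ii), and has $\I_1=E$. The endpoints $X_j,Y_j$ of the arc both tend to the origin, while $H$ tends to $2$ at one of them and to $-2$ at the other.
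\end{proof}

\end{document}
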